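\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[round]{natbib}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Ent}{\mathcal{H}}
\newcommand{\Id}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ML}{\mathrm{ML}}
\newcommand{\pen}{\mathrm{pen}}

\title{The largest context tree height that can be estimated from a sample}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how long a memory can be identified from $n$ symbols over a finite alphabet $A$. Consider the rapidly mixing chains whose transition probabilities are at least $\alpha\ge0$ and whose most remote relevant symbol carries information at least $\eps$. The height of the context tree, that is, the Markov order, can be estimated uniformly up to $\gamma\log n$ for every $\eps>0$ if $\gamma<\kappa$, and not if $\gamma>\kappa$, where
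\[
\kappa=\frac1{\log|A|}+\frac1{\log(|A|^6q)},\qquad q=\bigl(1-(|A|-1)\alpha\bigr)^4+(|A|-1)\alpha^4 .
\]
The limit lies between $\frac76\log_{|A|}n$ and $\frac43\log_{|A|}n$. Penalized likelihood stops at $\log_{|A|}n$, so it needs polynomially more data than necessary. The estimator attaining the limit does not use $\alpha$ or $\eps$, and its overestimation bound holds for every stationary process.
\end{abstract}

\section{Introduction}

In this paper we find how large the height of a context tree may be if that height is to be recovered from a sample of length $n$. A tree of height $h$ can have $|A|^h$ contexts, so one expects the answer to be $\log_{|A|}n$. This is indeed where penalized likelihood (PL) estimators stop. We show that the true limit is larger by a factor between $7/6$ and $4/3$, which is an explicit function of the smallest transition probability allowed. We construct an estimator that reaches this limit, and we prove that no estimator goes past it.

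Context trees go back to \citet{rissanen1983}, and their statistical theory to \citet{buhlmann1999}, who already let the true tree grow with the sample. For a fixed process, consistency is well understood. \citet{csiszar2000} proved it for the BIC estimator of the Markov order with no prior bound, and \citet{vanhandel2011} for penalties of order $\log\log n$ under a logarithmic bound. \citet{csiszar2006} treated context trees searched up to depth $o(\log n)$, and \citet{garivier2006} removed this restriction for finite memory.

\citet{leonardi2007} gave explicit bounds on the underestimation and overestimation probabilities of PL context tree estimators, together with conditions on the admissible depth, and asked whether such bounds are optimal. \citet{garivier2011} sharpened them. For a fixed chain with a known bound on its order, the optimal underestimation exponent had been found by \citet{finesso1996}. We address optimality uniformly over the process. The constants in the known underestimation bounds deteriorate exponentially with the height, because the proofs estimate transition probabilities context by context. Learning these probabilities is expensive; see \citet{skorski2026} for the sharp cost of learning binary sources of a given order. To our knowledge, no result identified the height uniformly in a range where most contexts never occur, and the limit of that range was not known.

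The closest earlier work concerns independent observations. \citet{canonne2018} showed that testing the conditional independence of two bits, given a variable with $m$ values, takes of order $m^{6/7}$ observations at a fixed separation. \citet{seyfried2025} studied separation in conditional mutual information. We take two ideas from the first paper: a statistic built on fourfold coincidences, and lower bounds that match three moments and hide the informative coincidences among uninformative ones. \citet{kim2022} calibrated such statistics by permutations. Exact tests of the Markov order based on rearranging the sample are also known \citep{whittle1955,besag2013,pethel2013}.

Three things are new here. First, a lower bound on the transition probabilities limits the number of coincidences that can serve as a disguise. This changes the exponent $6/7$, to values that fill the interval $(3/4,6/7]$. Second, we obtain a test that is valid for every Markov chain, however slowly it mixes, and show by counting cyclic permutations that this validity costs only a logarithmic factor. Third, the law of the contexts of a stationary chain is determined by its transition probabilities, so it cannot be chosen freely as in the independent case. We give a construction that turns a hard family of distributions into rapidly mixing stationary chains, with almost no increase in memory.

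Section~2 contains the definitions and the three theorems, and Section~3 their proofs. Section~4 discusses what is left open. The known inequalities that we use are stated in Section~5.

\section{Definitions and results}

Let $A=\{0,\dots,|A|-1\}$, $|A|\ge2$, with addition modulo $|A|$. We write $x_m^n=(x_m,\dots,x_n)$ and denote concatenation by juxtaposition. Logarithms are natural. We write $\|P-Q\|=\sup_B|P(B)-Q(B)|$, $D(P\Vert Q)$ for the Kullback--Leibler divergence and $\Ent$ for the entropy.

For a stationary process $(X_t)_{t\in\mathbb Z}$ over $A$ and a word $w\in A^j$, put $p(w)=\P(X_1^j=w)$ and, if $p(w)>0$, $p(a|w)=p(wa)/p(w)$.

\begin{definition}
A word $w$ with $p(w)>0$ is \emph{internal} if $p(\cdot|vw)\ne p(\cdot|w)$ for some word $v$ with $p(vw)>0$. The \emph{context tree} $\T_0$ consists of the non-internal words of positive probability whose proper suffixes are all internal, and of the left-infinite sequences whose finite suffixes are all internal. Its \emph{height} $h\in\{0,1,\dots,\infty\}$ is the supremum of the lengths of its elements.
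\end{definition}

Thus $h$ is the Markov order of the process. Let $s_k\le|\T_0|$ be the number of internal words of length $k-1$. The dependence at lag $k\ge1$ is measured by
\begin{equation}\label{delta}
\delta_k=\sum_{z\in A^{k-1}}\sum_{a\in A}p(az)\,D\bigl(p(\cdot|az)\,\Vert\,p(\cdot|z)\bigr),
\end{equation}
the mutual information of $X_0$ and $X_{-k}$ given the symbols between them. If $1\le h<\infty$, then $\delta_h$ is the smallest loss of expected log-likelihood per symbol incurred by a model of smaller height. We also use the mixing coefficients
\[
\beta(s)=\E\,\bigl\|\P(X_s^\infty\in\cdot\mid X_{-\infty}^0)-\P(X_s^\infty\in\cdot)\bigr\|,\qquad s\ge1 .
\]

Fix $\alpha\in[0,1/|A|)$. A process is \emph{$\alpha$-non-null} if $p(a|w)\ge\alpha$ for all $a$ whenever $p(w)>0$. For $\alpha=0$ this is no restriction. Unless stated otherwise, $c$ and $C$ denote positive constants that depend only on $|A|$ and $\alpha$ and may change from line to line.

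\begin{definition}\label{class}
For $d\ge1$ and $\eps>0$, $\M(d,\eps)$ is the set of stationary $\alpha$-non-null processes such that
\begin{enumerate}
\item $h\le d$;
\item $\delta_h\ge\eps$ if $h\ge1$;
\item $\beta(s)\le e^{1-s/d^2}$ for all $s\ge1$.
\end{enumerate}
\end{definition}

Let $p_\alpha$ be the distribution on $A$ with $p_\alpha(a)=\alpha$ for all $a\ne0$, and put
\begin{equation}\label{kappa}
q=\sum_{a\in A}p_\alpha(a)^4,\qquad \rho=|A|^6q,\qquad \kappa=\frac1{\log|A|}+\frac1{\log\rho}.
\end{equation}
We have $|A|^3<\rho\le|A|^6$. The number $\kappa\log|A|$ equals $7/6$ at $\alpha=0$ and increases to $4/3$ as $\alpha\to1/|A|$. Our main result is the following. Estimators are allowed to be randomized.

\begin{theorem}\label{main}
There is a constant $C$ such that the following holds for all $n\ge C$.
\begin{enumerate}
\item[\textup{(a)}] There is an estimator $\hat h_n=\hat h_n(X_1^n)$, not depending on $\alpha$, $d$ or $\eps$, such that if $0<\eps\le1$ and $1\le d\le\kappa\log n-C\log(\eps^{-1}\log n)$, then
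\[
\sup_{\M(d,\eps)}\P[\hat h_n\ne h]\le n^{-2}.
\]
\item[\textup{(b)}] If $0<\eps\le1/C$ and $d\ge(\kappa+C\eps)\log n+C\log\log n$, then every estimator $\tilde h_n$ satisfies
\[
\sup_{\M(d,\eps)}\P\bigl[\,|\tilde h_n-h|\ge\eps\log n\,\bigr]\ge\frac12-\frac1{\log n}.
\]
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor}
The supremum of the numbers $\gamma$ such that, for every $\eps>0$, the height can be estimated uniformly consistently on $\M(\gamma\log n,\eps)$ is $\kappa$. For $\eps=1/\log n$, the transition takes place at $d=\kappa\log n+O(\log\log n)$.
\end{corollary}

The value of $\kappa$ has a simple heuristic explanation. Let $h=\log_{|A|}n+m$. In the worst case, dependence at lag $h$ shows only in contexts seen four times, and if all contexts are equally likely there are about $n|A|^{-3m}$ of these. A non-null process can produce about $nq^m$ further fourfold repetitions that look the same and contribute only noise. The signal dominates when $n|A|^{-3m}>(nq^m)^{1/2}$, that is, when $\rho^m<n$.

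We now define the estimator. It has two parameters, an integer $g\ge1$ and a real number $u\ge1$. Let $N=\lfloor(n-1)/(2g)\rfloor$, assumed positive, and let $I=\{N+1,\dots,2N\}$. Give the elements of $I$ the labels $1,\dots,N$ in a uniformly random order, independent of the sample $x_1^n$. Fix a lag $k\le g$ and write
\[
x_{ig-k+1}^{ig+1}=a_i\,z_i\,b_i,\qquad a_i,b_i\in A,\quad z_i\in A^{k-1},\quad 1\le i\le2N .
\]

The first $N$ of these windows serve to classify words. The \emph{level} of $z\in A^{k-1}$ is the length of the shortest prefix of $z$ that is a prefix of none of $z_1,\dots,z_N$. If there is no such prefix, the level is $k$. Let $G_j$ be the set of words of level $j$, $1\le j\le k$.

For each $z\in G_j$, list the indices $i\in I$ with $z_i=z$ by increasing label. Cut the list into consecutive quadruples, discarding at most three indices at the end. Let $M$ be the total number of quadruples obtained from $G_j$. Define the vectors $F_{ii'}\in\mathbb R^{A\times A}$ and the statistic $\Phi$ by
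\begin{gather*}
F_{ii'}(a,b)=\tfrac12\bigl(\Id\{a_i=a\}-\Id\{a_{i'}=a\}\bigr)\bigl(\Id\{b_i=b\}-\Id\{b_{i'}=b\}\bigr),\\
\Phi=\sum_{(i_1,i_2,i_3,i_4)}\langle F_{i_1i_2},F_{i_3i_4}\rangle ,
\end{gather*}
where the sum is over the $M$ quadruples. Each $F_{ii'}$ has Euclidean norm at most one, so each term lies in $[-1,1]$.

Finally, let $\sigma$ be the permutation of $I\cup\{2N+1\}$ with $\sigma(i)=i+1$ on $I$ and $\sigma(2N+1)=N+1$. Let $\Gamma$ be the group of order $2^M$ generated by the transpositions $(i_1\,i_2)$, one for each quadruple. Call a permutation \emph{cyclic} if it has a single orbit, and let $\pi>0$ be the proportion of cyclic permutations in the coset $\sigma\Gamma$. The quantities $M$, $\Phi$ and $\pi$ depend on $(k,j)$.

\begin{definition}\label{estimator}
The lag $k$ is \emph{detected} if, for some $j\le k$,
\begin{equation}\label{test}
\Phi>\sqrt{2M\bigl(u+\log(1/\pi)\bigr)} .
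\end{equation}
The estimator $\hat h_n$ is the largest detected lag $k\le g$, or $0$ if no lag is detected.
\end{definition}

The next theorem bounds the two types of error. It applies to processes of finite or infinite memory.

\begin{theorem}\label{bounds}
\begin{enumerate}
\item[\textup{(a)}] For every stationary process, $\P[\hat h_n>h]\le g^2e^{-u}$.
\item[\textup{(b)}] There is a constant $C$ with the following property. Let the process be stationary and $\alpha$-non-null, let $1\le k<g$, and suppose that $\delta_k\ge\eps$ with $0<\eps\le1$. If
\[
\Lambda:=\min\Bigl\{N,\ \max\bigl(\rho^{\kappa\log N-k},\,N^7/s_k^6\bigr)\Bigr\}\ \ge\ C\,k^8u^4\eps^{-32},
\]
then $\P[\hat h_n<k]\le n\beta(g-k)+7ne^{-u}$.
\end{enumerate}
\end{theorem}

\begin{remark}
The term $N^7/s_k^6$ shows that a sample of size $|\T_0|^{6/7}$, times a polynomial in $g$, $u$ and $1/\eps$, meets the condition in (b) at $k=h$, whatever the shape of the tree. By Theorem~\ref{main}(b) with $\alpha=0$, the exponent $6/7$ cannot be lowered.
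\end{remark}

We compare this with penalized likelihood. Given a maximal depth $d'=d'(n)\le n/2$, let $N_n(w,a)$ count the times $d'<t\le n$ at which $x_t=a$ is preceded by $w$, and let $N_n(w)=\sum_aN_n(w,a)$. For a complete tree $\T$ (every inner node has $|A|$ children) of height at most $d'$, identified with its set of leaves, put
\[
\ML_\T=\prod_{w\in\T}\prod_{a:\,N_n(w,a)>0}\Bigl(\frac{N_n(w,a)}{N_n(w)}\Bigr)^{N_n(w,a)},\qquad \ML_k=\ML_{A^k}.
\]
A \emph{PL order estimator} minimizes $-\log\ML_k+\pen_n(k)$ over $k\le d'$, where the $\pen_n(k)$ are arbitrary non-random real numbers. A \emph{PL tree estimator} minimizes $-\log\ML_\T+|\T|f(n)$, where $f(n)\to\infty$. Here the minimum is over all such trees, or over those whose leaves all have $N_n(w)\ge1$.

\begin{theorem}\label{pl}
Let $\gamma>0$ and $d=\lfloor\gamma\log n\rfloor$.
\begin{enumerate}
\item[\textup{(a)}] If $\gamma<1/\log|A|$, some PL order estimator is uniformly consistent on $\M(d,\eps)$ for every $\eps>0$.
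\item[\textup{(b)}] If $\gamma>1/\log|A|$, there is $\eps>0$ such that $\sup_{\M(d,\eps)}\P[\tilde h_n\ne h]\to1$ whenever $\tilde h_n$ is a PL order estimator or the height of a PL tree estimator.
\end{enumerate}
\end{theorem}

\section{Proofs}

\subsection{Proof of Theorem~\ref{bounds}}

To prove (a), we may assume $h<\infty$. It is enough to show that \eqref{test} has probability at most $e^{-u}$ for each $k>h$ and $j\le k$. Cut the sample into the blocks
\[
B_{N+1}=x_1^{(N+1)g},\qquad B_i=x_{(i-1)g+1}^{ig}\quad(N+1<i\le2N),\qquad B_{2N+1}=x_{2Ng+1}^n .
\]
For $i\in I$, attach the label of $i$ to $B_i$. This block ends with $a_iz_i$, and $b_i$ is the first symbol of $B_{\sigma(i)}$. Since $h\le k-1$, the probability of the sample is
\begin{equation}\label{product}
p(B_{N+1})\prod_{i\in I}\frac{p(z_iB_{\sigma(i)})}{p(z_i)} .
\end{equation}

Let $\tau\in\Gamma$ be such that $\sigma\tau$ is cyclic. Form a new labelled sample by starting with $B_{N+1}$ and placing $B_{\sigma\tau(i)}$ after $B_i$ for each $i\in I$. It uses each block once and ends with $B_{2N+1}$. Since $z_{\tau(i)}=z_i$, it has the same probability \eqref{product}. It has the same first block and the same labelled blocks, hence the same levels and the same quadruples of labelled blocks. For each transposition $(i_1\,i_2)$ in $\tau$, the symbols $b_{i_1}$ and $b_{i_2}$ are exchanged, which reverses the sign of the corresponding term of $\Phi$. The other terms are unchanged.

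Because $\Gamma$ is a group, these rearrangements partition the labelled samples of positive probability into classes on which $M$ and $\pi$ are constant. Because the labels are distinct, each class has $\pi2^M$ elements, and they are equally likely. If $M=0$, then \eqref{test} fails. Otherwise, by Hoeffding's inequality (Lemma~\ref{hoeffding}), at most $2^M\pi e^{-u}$ of the $2^M$ choices of signs satisfy \eqref{test}. So \eqref{test} has conditional probability at most $e^{-u}$ in each class. This proves (a).

We turn to (b). Detection of $k$ depends only on the labels and on the $2N$ windows $a_iz_ib_i$. Each window starts $g-k$ steps after the end of the previous one. By induction from the definition of $\beta$, their joint law is within $n\beta(g-k)$ of the product of its marginals. We therefore assume from now on that the windows are independent, and show that $k$ is detected with probability at least $1-7ne^{-u}$.

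There are at most $kN/u\le n$ words $v$ of length less than $k$ with $p(v)>u/N$. Except with probability $ne^{-u}$, each of them is a prefix of one of $z_1,\dots,z_N$. We condition on a value of the first $N$ windows with this property. The sets $G_j$ are now fixed.

\begin{lemma}\label{cycles}
For each $j$, $\P[\pi\le e^{-u}]\le(N+1)e^{-u}$.
\end{lemma}

\begin{proof}
The labelled windows indexed by $I$ are exchangeable. Hence, given $M$, the group $\Gamma$ is distributed as $\psi\Gamma_0\psi^{-1}$, where $\Gamma_0$ is a fixed group and $\psi$ is a uniform permutation of $I$. So $\pi$ is distributed as the proportion of cyclic permutations in $(\psi^{-1}\sigma\psi)\Gamma_0$. Now $\psi^{-1}\sigma\psi$ is uniform on the $N!$ cyclic permutations of $I\cup\{2N+1\}$. The cosets of $\Gamma_0$ in which the proportion is at most $e^{-u}$ contain altogether at most $e^{-u}(N+1)!$ cyclic permutations.
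\end{proof}

For $z\in A^{k-1}$ with $p(z)>0$ put
\[
\theta_z=\sum_{a,b\in A}\Bigl(\frac{p(azb)}{p(z)}-\frac{p(az)}{p(z)}\,\frac{p(zb)}{p(z)}\Bigr)^2 ,
\]
and put $\theta_z=0$ if $p(z)=0$. Given $z_i=z_{i'}=z$, with $i\ne i'$, the mean of $F_{ii'}(a,b)$ is the expression in parentheses. In particular $\theta_z\le1$. Also $\theta_z=0$ unless $z$ is internal. Let $N_z$ be the number of $i\in I$ with $z_i=z$. Given the $z_i$ and the labels, $\Phi$ is a sum of $M$ independent terms and has mean $W$, where
\[
M=\sum_{z\in G_j}\lfloor N_z/4\rfloor,\qquad W=\sum_{z\in G_j}\theta_z\lfloor N_z/4\rfloor .
\]
We will find a level $j$ for which
\begin{equation}\label{snr}
(\E W)^2>128\,u\,\E M .
\end{equation}

The mutual information of $a_i$ and $b_i$ given $z_i=z$ is the entropy of the product of their laws minus the entropy of their joint law. By Lemma~\ref{info}(b) it is at most $|A|^2\theta_z^{1/4}$. Jensen's inequality then gives $\sum_zp(z)\theta_z\ge(\eps/|A|^2)^4$. Choose $j$ such that
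\[
\zeta:=\sum_{z\in G_j}p(z)\theta_z\ge c\,\eps^4/k ,
\]
and let $S$ be the number of $z\in G_j$ with $\theta_z>0$. The first $j-1$ symbols of a word in $G_j$ form a prefix of one of $z_1,\dots,z_N$. Therefore
\begin{equation}\label{S}
S\le\min\bigl\{s_k,\ |A|^{k-1},\ N|A|^{k-j}\bigr\}.
\end{equation}

Taking $C$ large ensures $N\ge12$. If $Np(z)\ge6$, then $\E\lfloor N_z/4\rfloor\ge(Np(z)-3)/4\ge Np(z)/8$. Otherwise $p(z)\le1/2$ and $\P[N_z=4]\ge c(Np(z))^4$. Hence
\[
\E W\ge c\sum_{z\in G_j}\theta_z\min\bigl\{Np(z),(Np(z))^4\bigr\}.
\]
If at least half of $\zeta$ comes from words with $Np(z)\ge1$, the sum is at least $N\zeta/2$. If not, $\theta_z\ge\theta_z^4$ and H\"older's inequality show that it is at least $(N\zeta/2)^4/S^3$. As $\zeta\le1$, in both cases
\begin{equation}\label{signal}
\E W\ge c\,\zeta^4N\min\bigl\{1,(N/S)^3\bigr\}.
\end{equation}

We always have $\E M\le N$. If $S\le N$, this gives $(\E W)^2/\E M\ge c\zeta^8N$. Suppose that $S>N$. The same bound then gives $(\E W)^2/\E M\ge c\zeta^8N^7/s_k^6$. Moreover, \eqref{S} forces $j<k$ and $k>\log_{|A|}N$. Put $m=k-\max\{j,\log_{|A|}N\}$, so that $S\le N|A|^m$ by \eqref{S}.

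Non-nullness enters at this point. By convexity, $\sum_ap(a|w)^4\le q$ for every $w$. Thus the sum of $p(z)^4$ over the words $z\in A^{k-1}$ with a given prefix $v\in A^j$ is at most $p(v)^4q^{k-1-j}$. For $z\in G_j$ this prefix has $p(v)\le u/N$, by our conditioning. Since $\lfloor N_z/4\rfloor\le\binom{N_z}4$,
\[
\E M\le N^4\sum_{z\in G_j}p(z)^4\le Nu^3q^{k-1-j}\le Nu^3q^{m-1}.
\]
Together with \eqref{signal}, this yields
\[
\frac{(\E W)^2}{\E M}\ge c\,\zeta^8u^{-3}N(|A|^6q)^{-m}\ge c\,\zeta^8u^{-3}\rho^{\kappa\log N-k}.
\]
In all cases $(\E W)^2/\E M\ge c\,\eps^{32}k^{-8}u^{-3}\Lambda$. This gives \eqref{snr} when $C$ is large.

Since $W\le M$, \eqref{snr} implies $\E M\ge\E W>128u$. By Corollary~\ref{occupancy}, except with probability $4e^{-u}$ we have $W\ge\E W/2$ and $M\le2\E M$, and hence $W>4\sqrt{Mu}$. By Hoeffding's inequality, $\Phi\ge W-\sqrt{2Mu}$ except with probability $e^{-u}$. By Lemma~\ref{cycles}, the right side of \eqref{test} is at most $2\sqrt{Mu}$ except with probability $ne^{-u}$. Outside these events \eqref{test} holds. The exceptional probabilities add up to at most $(2n+5)e^{-u}\le7ne^{-u}$. \qed

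\subsection{Proof of Theorem~\ref{main}(a)}

Take $g=\lceil\log^4n\rceil$ and $u=4\log n$ in Definition~\ref{estimator}. For large $n$ we have $d<g$ and $\log N\ge\log n-5\log\log n$. If $h=0$, only overestimation is possible. If $1\le h\le d$, then
\[
\kappa\log N\ \ge\ \kappa\log N-h\ \ge\ (C-5\kappa)\log(\eps^{-1}\log n).
\]
For large $C$, both $N$ and $\rho^{\kappa\log N-h}$ therefore exceed $(\eps^{-1}\log n)^{33}$, and Theorem~\ref{bounds}(b) applies with $k=h$. In either case,
\[
\P[\hat h_n\ne h]\le(g^2+7n)n^{-4}+n\,e^{1-(g-d)/d^2}.
\]
Since $d\le\kappa\log n$, this is at most $n^{-2}$ for large $n$. \qed

\subsection{Proof of Theorem~\ref{main}(b)}

We first construct two random distributions on words that cannot be told apart from $2n$ independent draws. We then turn them into chains of different heights.

Throughout, $n$ is large and $L$ is an integer with $1\le L\le\log n$. Put $\eta=(1-\alpha|A|)/6$ and $c_0=1/(72|A|)$. Let $\ell$ be the least integer with $|A|^\ell\ge14(\kappa+7)c_0^{-1}\log n$, and set
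\[
J=\Bigl\lceil\frac{\log n}{\log|A|}\Bigr\rceil+2L,\qquad K=\Bigl\lceil\frac{\log n}{\log\rho}\Bigr\rceil+L+\ell,\qquad H=\ell+J+K+2L .
\]
The two heights will be $h_0=H$ and $h_1=H+L$. Note that
\begin{equation}\label{heights}
h_1\le\kappa\log n+6L+2\ell+2\le(\kappa+7)\log n,\qquad 14H|A|^{-\ell}\le c_0 .
\end{equation}

\medskip\noindent\emph{The two priors.}
Let $\chi(0)=1$, $\chi(1)=-1$ and $\chi(a)=0$ for the other symbols. Let $\mu_0$ be uniform on the four points $(\pm\sqrt2\eta,0)$, $(0,\pm\sqrt2\eta)$, and let $\mu_1$ be uniform on the four points $(\pm\eta,\pm\eta)$. These measures have the same moments of total degree at most three.

Under prior $i\in\{0,1\}$ we draw a distribution $R$ of words $(v,r,w)\in A^J\times A^K\times A^{2L}$. The first part $v$ is uniform under $R$. The conditional laws given $v$ are drawn independently for different $v$, as follows.
\begin{enumerate}
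\item A fair coin declares $v$ \emph{plain} or \emph{masking}.
\item If $v$ is plain, $R(r|v)=|A|^{-K}$. If $v$ is masking, draw a uniform template $r^*\in A^K$ and set
\[
R(r|v)=\tfrac12|A|^{-K}+\tfrac12\prod_{m=1}^Kp_\alpha(r_m-r_m^*).
\]
\item For each $r$ and each $m\le L$, draw independently a pair of coefficients $(\lambda_m,\lambda_m')$. Use $\mu_i$ if $v$ is plain and $\mu_0$ if $v$ is masking. Set
\[
R(w|v,r)=\prod_{m=1}^L\frac{1+\lambda_m\chi(w_m)+\lambda_m'\chi(w_{m+L})}{|A|^2}.
\]
\end{enumerate}
Under $R$, the conditional probabilities of $w_m$ and of $w_{m+L}$ given all earlier symbols of the word are
\begin{equation}\label{conditional}
\frac{1+\lambda_m\chi(w_m)}{|A|}\qquad\text{and}\qquad\frac1{|A|}\Bigl(1+\frac{\lambda'_m\chi(w_{m+L})}{1+\lambda_m\chi(w_m)}\Bigr).
\end{equation}
Both are at least $(1-2\eta)/|A|>\alpha$. Under prior $0$ the second does not depend on $w_m$, because $\lambda_m\lambda_m'=0$. The conditional probabilities of the symbols of $v$ and $r$ are also positive and at least $\alpha$.

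\begin{lemma}\label{close}
Draw $R$ from prior $i$ and then $2n$ independent words from $R$. Let $P_i$ be the joint law of the words. Then $\|P_1-P_0\|\le C(\log n)^{-3/2}$.
\end{lemma}

\begin{proof}
The first parts $v$ of the words are uniform and independent of $R$. Given them, the groups of words with different values of $v$ are independent. Consider a group of $m$ words, with second parts $\mathbf r\in(A^K)^m$ and third parts $\mathbf w$. Its law under prior $i$ is
\[
\tfrac12U(\mathbf r)E_i(\mathbf w|\mathbf r)+\tfrac12V(\mathbf r)E_0(\mathbf w|\mathbf r).
\]
Here $U$ is uniform, $V$ is the law of $\mathbf r$ for a masking $v$ averaged over the template, and $E_i$ is the law of $\mathbf w$ averaged over coefficients drawn from $\mu_i$.

Let $\mathcal C$ be the set of $\mathbf r$ in which some value occurs at least four times, so that $U(\mathcal C)\le\binom m4|A|^{-3K}$. If $\mathbf r\notin\mathcal C$, the probability of $\mathbf w$ is a polynomial of degree at most three in each pair of coefficients, and therefore $E_1(\cdot|\mathbf r)=E_0(\cdot|\mathbf r)$. For every $\mathbf r$ we have $E_1\le2^{mL}E_0$, because the numerators in step 3 lie in $[2/3,4/3]$. If $\mathbf r\in\mathcal C$, keep only the template term of step 2 for four equal entries, and only the uniform term for the others. This gives
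\[
V(\mathbf r)\ge2^{-m}|A|^{-K(m-4)}(q/|A|)^K=2^{-m}(|A|^3q)^K\,U(\mathbf r).
\]
By Lemma~\ref{info}(a), the divergence between the two laws of the group is at most
\[
\sum_{\mathbf r\in\mathcal C}\frac{U(\mathbf r)^2}{2V(\mathbf r)}\sum_{\mathbf w}\frac{(E_1-E_0)^2}{E_0}(\mathbf w|\mathbf r)
\le U(\mathcal C)\,2^m(|A|^3q)^{-K}2^{mL}\le\binom m44^{mL}\rho^{-K}.
\]
The size $m$ of each group is binomial with parameters $2n$ and $|A|^{-J}$. With $b=2n4^L|A|^{-J}\le2$, we have $\E\bigl[\binom m44^{mL}\bigr]\le b^4e^b/24\le Cb$. Summing over the $|A|^J$ groups,
\[
D(P_1\Vert P_0)\le Cn4^L\rho^{-K}\le C\rho^{-\ell}\le C(\log n)^{-3},
\]
where we used $\rho\ge|A|^3\ge8$. Pinsker's inequality completes the proof.
\end{proof}

\noindent\emph{From words to a chain.}
Call the word $0^{\ell-1}1$ the \emph{marker}. Two occurrences of the marker cannot overlap. Attach to each time $t$ a word drawn from $R$ and a uniform symbol $\xi_t$, all independent. The chain evolves by the following rules.
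\begin{itemize}
\item When a marker ends at time $t$, let $(v,r,w)$ be the word attached to $t$, and let $x\in A^{2L}$ be the string just before that marker. The chain starts writing $v\,r\,y$, where $y=x+w$ coordinatewise. Any unfinished earlier word is abandoned.
\item At a time $t$ when there is nothing to write, called an \emph{idle} time, $X_t=\xi_t$.
\end{itemize}
The symbol $y_m$ is written exactly $H$ steps after $x_m$. The last $H-1$ symbols of the past show whether the present time is idle. If it is not, they give the position in the current word and the part of $vry$ already written. The transition probabilities are therefore uniform, or are shifts of conditional probabilities of $R$. They are positive and at least $\alpha$. By \eqref{conditional}, they depend only on the last $h_i$ symbols under prior $i$. Indeed, writing $y_m$ requires $x_m$; under prior $1$ and for $m>L$ it also requires $w_{m-L}=y_{m-L}-x_{m-L}$. Let $\P_R$ be the unique stationary chain with these transition probabilities.

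Call $R$ \emph{good} if at least a third of the $v$ are plain and, for all $m\le\ell$, any $m$ consecutive symbols of $vrw$ take each value with probability at most $2|A|^{-m}$. Each of these probabilities is an average over $v$ of $|A|^J\ge n$ independent variables in $[0,1]$. Its prior mean is $|A|^{-m}$, because the prior mean of $R$ is uniform. By Hoeffding's inequality, $R$ fails to be good with probability at most
\[
e^{-n/18}+H\ell|A|^\ell\exp(-2n|A|^{-2\ell})\le1/n .
\]

\begin{lemma}\label{quiet}
Let $R$ be good, and start the chain from any past up to time $0$. The event $\mathcal E$ that no marker ends in $(H,5H]$ has probability at least $1-c_0$. Under $\P_R$ we have $\beta(s)\le e^{1-s/(5H)}$.
\end{lemma}

\begin{proof}
Let $t_1<t_2$ be the first two positive times at which a marker ends. If $\mathcal E$ fails, then $H<t_1\le5H$ or $t_2\le5H$. In the first case the marker is written entirely at idle times, so it occurs in the sequence $(\xi_t)$. This has probability at most $4H|A|^{-\ell}$.

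For the second case, condition on the past up to $t_1$. Consider the sequence that would follow if no word were abandoned or started, namely $vry$ followed by symbols $\xi_t$. The second marker is a window of this sequence. As $R$ is good, each window equals the marker with probability at most $2|A|^{-\ell}$. So this case has probability at most $10H|A|^{-\ell}$, and the first claim follows from \eqref{heights}.

On $\mathcal E$, all times in $(2H,5H+1]$ are idle. Hence two chains with arbitrary pasts and the same $\xi_t$ agree on $(2H,5H]$ with probability at least $1-2c_0$. Since $3H\ge h_1$, they can then be made to agree forever. Iterating gives $\beta(s)\le(2c_0)^{\lfloor(s-1)/(5H)\rfloor}\le e^{1-s/(5H)}$.
\end{proof}

\begin{lemma}\label{gap}
If $R$ is a good draw from prior $i$, then $\P_R$ has height $h_i$ and $\delta_{h_i}\ge cL/\log n$.
\end{lemma}

\begin{proof}
Start from a stationary past and put $\nu(x)=\P[\mathcal E,\ \xi_{5H-2L+1}^{5H}=x]$. Then $\nu(x)\le|A|^{-2L}$ and $\sum_x\nu(x)\ge1-c_0$. If in addition the next $\ell$ symbols $\xi_t$ form the marker, the chain writes them. Hence $p(x\,0^{\ell-1}1)\ge|A|^{-\ell}\nu(x)$. For strings $\Omega=x\,0^{\ell-1}1\,v\,r\,y$ define
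\[
Q(\Omega)=|A|^{-2L}R(v,r,y-x),\qquad Q'(\Omega)=\nu(x)R(v,r,y-x)\Id\{vry\text{ has no marker}\}.
\]
Then $Q$ is a probability, $Q'\le Q$ and $p(\Omega)\ge|A|^{-\ell}Q'(\Omega)$. For each $x$, the string $vry$ contains a marker with probability at most $2H|A|^{-\ell}\le c_0$. So $Q'$ has total mass at least $1-2c_0$.

Consider the positions $1\le m\le2L$ if $i=0$, and $L<m\le2L$ if $i=1$. Write $az$, with $a\in A$, for the $h_i$ symbols of $\Omega$ that precede $y_m$. Let $Q_m$ and $Q'_m$ be the corresponding marginals. We claim that
\begin{equation}\label{backward}
Q_m(az)\ge\frac1{2|A|}\sum_{a'\in A}Q_m(a'z).
\end{equation}
If $i=0$, then $a=x_m$ is uniform and independent of $z$. If $i=1$, then $a=x_{m-L}=y_{m-L}-w_{m-L}$. Under $Q$, the symbol $y_{m-L}$ is uniform and independent of $(v,r,w)$ and of the other coordinates of $x$. Given $(v,r)$, the symbol $w_{m-L}$ is independent of the other symbols among $w_1,\dots,w_{m-1}$. So its law given $z$ is the first law in \eqref{conditional}, which is bounded below by $1/(2|A|)$. This proves \eqref{backward}.

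Call $m$ \emph{sensitive} for $\Omega$ if $i=0$ and the coefficient of $\chi(w_m)$ in $R(w|v,r)$ is nonzero, or if $i=1$ and $v$ is plain. The expected number of sensitive positions under $Q$ is at least $L/3$. Let $Z_m$ be the set of words $z$ arising from strings $\Omega$ for which $Q'(\Omega)>0$ and $m$ is sensitive. The sets $Z_m$ are disjoint, since the last marker in $z$ determines $m$. By \eqref{backward} and the bound on the mass of $Q-Q'$,
\[
\sum_{z\in Z_m}\min_aQ'_m(az)\ge\frac{Q[m\text{ is sensitive}]-2c_0}{2|A|}-2c_0 .
\]
Summing over the at most $2L$ positions, with $Z=\bigcup_mZ_m$, we obtain
\begin{equation}\label{mass}
\sum_{z\in Z}\min_ap(az)\ge|A|^{-\ell}\Bigl(\frac L{6|A|}-6c_0L\Bigr)=\frac{L|A|^{-\ell}}{12|A|}\ge\frac{cL}{\log n}.
\end{equation}

For each $z\in Z$ there are $a,a'$ with $\|p(\cdot|az)-p(\cdot|a'z)\|\ge2\eta^2/|A|$. If $i=0$, this holds because $p(b|az)=(1\pm\sqrt2\eta\,\chi(b-a))/|A|$. If $i=1$, choose $a$ and $a'$ so that $\chi(w_{m-L})$ equals $1$ and $-1$ respectively, and use the second formula in \eqref{conditional}. By Pinsker's inequality and the triangle inequality, $z$ contributes at least $(2\eta^2/|A|)^2\min_ap(az)$ to \eqref{delta}. Now \eqref{mass} gives the bound on $\delta_{h_i}$. In particular the height, which is at most $h_i$, equals $h_i$.
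\end{proof}

To conclude, take $L=\lceil C_1\eps\log n\rceil$, where $C_1=\max\{2,1/c\}$ and $c$ is the constant of Lemma~\ref{gap}. If the constant $C$ of the theorem is large, then $L\le\log n$, $h_1\le d$ by \eqref{heights}, and $5H\le d^2$. By Lemmas~\ref{quiet} and~\ref{gap}, $\P_R\in\M(d,\eps)$ for every good $R$.

Start the chain from the all-zero past at time $-n$. Then $X_1^n$ is obtained from $2n$ independent words with law $R$, and from the $\xi_t$, by a map that does not depend on $R$. For good $R$, the coupling in Lemma~\ref{quiet} shows that its law is within $1/n$ of the stationary one. Condition each prior on $R$ being good. By Lemma~\ref{close}, the two resulting mixtures of stationary laws of $X_1^n$ are at distance at most $C(\log n)^{-3/2}+4/n\le1/\log n$. The events $\{|\tilde h_n-h_i|<L/2\}$, $i=0,1$, are disjoint. So for some $i$, the $i$th event has probability at most $1/2+1/\log n$ under the $i$th mixture. Since $L/2\ge\eps\log n$, the theorem follows. \qed

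\medskip\noindent\emph{Proof of Corollary~\ref{cor}.}
If $\gamma<\kappa$, apply Theorem~\ref{main}(a) with $\eps$ fixed. If $\gamma>\kappa$, apply part (b) with $C\eps<\min\{1,\gamma-\kappa\}$. For the last statement, put $\eps=1/\log n$ in both parts. \qed

\subsection{Proof of Theorem~\ref{pl}}

Here constants may also depend on $\gamma$. To prove (a), take $d'=d$ and $\pen_n(k)=kn/\log^2n$. Let $\hat p$ be the empirical distribution of the words $X_{t-d}^t$, $d<t\le n$. For two such words at distance $s$, the sum over $w$ of the covariances of the indicators that they equal $w$ is at most $1$, and at most $\beta(s-d)$ if $s>d$. Hence $\sum_w\operatorname{Var}\hat p(w)\le Cd^2/n$, and
\[
\E\sum_w|\hat p(w)-p(w)|\le Cd\sqrt{|A|^{d+1}/n}=O(n^{-c}).
\]
By Lemma~\ref{info}(c), uniformly over the class and over $k\le d$,
\[
-\log\ML_k=(n-d)\,\Ent(X_0|X_{-k}^{-1})+o_\P(n/\log^2n).
\]
The conditional entropy is constant for $k\ge h$, and larger by at least $\eps$ for $k<h$. The penalty increases by $n/\log^2n$ at each step and is $o(n)$ throughout. This proves (a).

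For (b), choose a non-uniform distribution $p_*$ on $A$ so close to uniform that $\min p_*>\alpha$ and $\gamma\log(1/\max p_*)>1$. Then $1/\gamma<\Ent(p_*)<\log|A|$. Choose $\gamma'$ with $1/\log|A|<\gamma'<1/\Ent(p_*)$, and put $j=\lfloor\gamma'\log n\rfloor$, so that $j<d$ for large $n$. For a small constant $\eta>0$, let $\P$ and $\P'$ be the stationary chains in which $X_t=a$ has conditional probability
\[
1/|A|+\eta\chi(a)\chi(X_{t-d})\qquad\text{and}\qquad p_*(a)+\eta\chi(a)\chi(X_{t-j}),
\]
respectively. They interleave $d$, respectively $j$, independent copies of a fixed first order chain. So their heights are $d$ and $j$, their values of $\delta_h$ are positive constants, and $\beta(s)\le\min\{1,d\,2^{-s/d}\}$. Both belong to $\M(d,\eps)$ for some $\eps>0$ and all large $n$. Let $b$ and $b'$ be their largest transition probabilities. For small $\eta$ and large $n$,
\begin{equation}\label{sparse}
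nb^{\,j}\le n^{-c},\qquad n(b')^{d}\le n^{-c},
\end{equation}
and the law of $X_0$ under $\P'$ has entropy less than $1/\gamma'$.

If all transition probabilities are at most $b$, two given windows of length $m$ coincide with probability at most $b^m$, even if they overlap. A context $w$ contributes nothing to $-\log\ML_m$ if $N_n(w)=1$, and at most $N_n(w)\log|A|$ in any case. Thus $\E[-\log\ML_m]\le n^2b^m\log|A|$.

Consider first a PL order estimator. If $d'<d$, it always errs under $\P$, so assume $d'\ge d$. By \eqref{sparse},
\begin{equation}\label{small}
-\log\ML_j=o_\P(n)\ \text{ under }\P,\qquad-\log\ML_d=o_{\P'}(n)\ \text{ under }\P'.
\end{equation}
Under $\P'$, any $j$ consecutive symbols are independent. By the law of large numbers, some set of $o(n)$ words of length $j$ has probability tending to one. So the number $S$ of distinct contexts of length $j$ in the sample is $o_{\P'}(n)$.

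Let $\bar P$ be the conditional probability of $X_{d'+1}^n$ given $X_1^{d'}$ for a chain of order $j$, averaged over independent uniform transition vectors. The factor of $\bar P$ due to $w$ is $(|A|-1)!\prod_aN_n(w,a)!/(N_n(w)+|A|-1)!$. This is at least $(N_n(w)+1)^{-|A|}$ times the corresponding factor of $\ML_j$. By concavity,
\[
\log\ML_j\le\log\bar P+|A|S\log(1+n/S)=\log\bar P+o_{\P'}(n).
\]
By Markov's inequality, with probability at least $1-1/n$, $\bar P$ is at most $n$ times the true conditional probability, and hence at most $n(b')^{n/2}$. Therefore $-\log\ML_j\ge2c_1n-o_{\P'}(n)$ for a constant $c_1>0$.

Now use \eqref{small}. If $\pen_n(d)-\pen_n(j)>c_1n$, the criterion prefers $j$ to the true order $d$ under $\P$. Otherwise it prefers $d$ to the true order $j$ under $\P'$. In each case this happens with probability tending to one.

Consider finally a PL tree estimator under $\P$. Two overlapping windows of length $d-1$ coincide somewhere in the sample with probability at most $ndb^{d-1}\to0$. Some $r$ disjoint windows of that length coincide with probability at most $n(nb^{d-1})^{r-1}$. By \eqref{sparse}, this tends to zero for a large fixed $r$. So with probability tending to one, $N_n(w)<r$ for all $w\in A^{d-1}$. In a tree of height $d$, replace a family of sibling leaves of length $d$ by their parent. This lowers the penalty by at least $f(n)$ and raises $-\log\ML_\T$ by at most $r\log|A|$. Since $f(n)\to\infty$, the selected tree does not have height $d$. \qed

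\section{Final remarks}

The height of a context tree can be found long before its contexts have all been observed. Up to the corrections in Theorem~\ref{main}, heights up to $d$ require a sample of size $e^{d/\kappa}$, which lies between $|A|^{3d/4}$ and $|A|^{6d/7}$. Penalized likelihood requires $|A|^{d(1+o(1))}$.

The estimator can be computed in polynomial time. Indeed, $\pi2^M$ counts the Eulerian circuits of the directed graph obtained from the cycle $\sigma$ by identifying $i_1$ with $i_2$ in each quadruple, and this number is a determinant \citep{best1951}. The randomization can be removed by taking the median of $\hat h_n$ over the labellings, which at most doubles both error probabilities. Our logarithmic factors are large, and we make no claim about moderate sample sizes.

The time scale $d^2$ in Definition~\ref{class} was chosen for convenience. The chains in the lower bound mix on the scale $5d$, and the upper bound tolerates any fixed power of $d$ after a change of $g$. So $\kappa$ does not depend on this choice.

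Two questions remain open. For a fixed small $\eps$, we locate the threshold only between $\kappa$ and $\kappa+C\eps$, and we do not know whether it equals $\kappa$. We have also not optimized the power of $\eps$ in Theorem~\ref{bounds}, so the threshold is not determined when $\eps$ is a negative power of $n$.

\section{Appendix}

\subsection{Inequalities for entropy and divergence}

\begin{lemma}\label{info}
Let $P$ and $Q$ be probability distributions on a set of $m\ge2$ points.
\begin{enumerate}
\item[\textup{(a)}] $2\|P-Q\|^2\le D(P\Vert Q)\le\sum_x(P(x)-Q(x))^2/Q(x)$.
\item[\textup{(b)}] $|\Ent(P)-\Ent(Q)|\le\sum_x|P(x)-Q(x)|^{1/2}$.
\item[\textup{(c)}] If $\sum_x|P(x)-Q(x)|\le t\le1/2$, then $|\Ent(P)-\Ent(Q)|\le t\log(m/t)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first inequality in (a) is Pinsker's \citep[Lemma~11.6.1]{cover2006}, and the second is Lemma~6.3 of \citet{csiszar2006}. Part (c) is Theorem~17.3.3 of \citet{cover2006}. Its proof shows that $|x\log x-y\log y|\le t\log(1/t)$ for $x,y\in[0,1]$ with $t=|x-y|\le1/2$, and this is at most $\sqrt t$. If $t>1/2$, the left side is at most $1/e<\sqrt t$. Summing gives (b).
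\end{proof}

\subsection{Exponential inequalities}

\begin{lemma}[\citealp{hoeffding1963}]\label{hoeffding}
Let $Y$ be a sum of $m\ge1$ independent variables, each with values in an interval of length $b$. Then $\P[Y-\E Y\ge t]\le\exp(-2t^2/(mb^2))$ for $t>0$, and the same bound holds for the lower tail.
\end{lemma}

\begin{theorem}[\citealp{mcdiarmid2006}]\label{selfbounding}
Let $Y\ge0$ be a function of finitely many independent variables, and let $Y_i$ be its infimum over the $i$th variable. Suppose that $Y-Y_i\le1$ for all $i$ and that $\sum_i(Y-Y_i)\le aY$. Then, for $t>0$,
\[
\P[Y\ge\E Y+t]\le\exp\Bigl(-\frac{t^2}{2a(\E Y+t)}\Bigr),\qquad
\P[Y\le\E Y-t]\le\exp\Bigl(-\frac{t^2}{2(a\E Y+t/3)}\Bigr).
\]
\end{theorem}

\begin{corollary}\label{occupancy}
Let $N_z$ count the occurrences of $z$ among $N$ independent variables with values in a finite set, and let $Y=\sum_zc_z\lfloor N_z/4\rfloor$ with $0\le c_z\le1$. Then, for $t>0$,
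\[
\P[\,|Y-\E Y|\ge t\,]\le2\exp\Bigl(-\frac{t^2}{8(\E Y+t)}\Bigr).
\]
\end{corollary}

\begin{proof}
Changing a variable equal to $z$ lowers $Y$ by at most $c_z$, and it can lower $Y$ only if $4$ divides $N_z$. Hence $\sum_i(Y-Y_i)\le\sum_zc_zN_z\Id\{4\mid N_z\}\le4Y$, and Theorem~\ref{selfbounding} applies with $a=4$.
\end{proof}

\end{document}
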